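\documentclass[twocolumn,pra,10pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\kb}[1]{\ket{#1}\bra{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact Device-Independent Quantification of Multipartite Entanglement from Correlation Bell Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least amount of multipartite entanglement that is compatible with a given Bell violation, without any assumption on the dimension or the measurements. The result covers every $n$-partite correlation Bell inequality with two binary measurements per party whose quantum bound is at least twice its local bound, and it depends on the inequality only through this ratio. Specifically, we give explicit formulas for the minimum of the geometric measure of entanglement and of the relative entropy of entanglement, for every violation and any number of copies. The second formula therefore also holds after regularization. For the MABK inequality, we in addition find the exact minima of the measures defined by $k$-separable states, for every $k$. As an illustration, for five parties both measures are certified to be positive at every MABK value above the local bound 1. The semi-device-independent method of Lin and Wei was reported to need the values 3.60 and 3.80 respectively, at which the exact minima are already 0.282 and 0.831.
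\end{abstract}

\maketitle

\section{Introduction}

Entanglement among many parties is the resource behind a large number of quantum protocols~\cite{Horodecki09}, and an experiment that produces it should be able to say how much has been produced. Entanglement witnesses and tomography answer this question only if the measurements behave as they are modelled~\cite{GT09}. A \emph{device-independent} method avoids this assumption by drawing its conclusions from the statistics of a Bell test alone. The best possible conclusion from a Bell value is the smallest entanglement of any state that can reach it, and this is the quantity we study.

Several results of this type are known. For the Clauser-Horne-Shimony-Holt (CHSH) inequality, exact relations were obtained for the concurrence~\cite{VW02} and the relative entropy of entanglement~\cite{HBM13,BHLM13} of two qubits, and relations valid in any dimension were given in Ref.~\cite{ZZM24}. In Ref.~\cite{MBL+13} the negativity was bounded by semidefinite programming, and some of these bounds are tight also for more than two parties.

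For the geometric measure of entanglement (GME)~\cite{BL01,WG03} and the relative entropy of entanglement (REE)~\cite{VPRK97,VP98} of multipartite states, three lines of work are closest to ours. First, Lin and Wei~\cite{LW20} bounded both measures through nondegenerate Bell inequalities. Their method assumes that the dimension is known, and for the Mermin-Ardehali-Belinskii-Klyshko (MABK) inequality~\cite{Mermin90,Ardehali92,BK93} it requires a violation close to the maximum. Second, Sun \emph{et al.}~\cite{SZT+24,SZXY23} gave fully device-independent bounds for arbitrary Bell inequalities, which are positive for every violation but are not tight in general. Third, robust self-testing of the Greenberger-Horne-Zeilinger (GHZ) state~\cite{Kaniewski16,CZSZ26,KZ26} implies bounds on both measures. The optimal GHZ fidelity certified by the MABK inequality is now known for all $n\geq3$~\cite{KZ26}, but it is trivial below $1/\sqrt2$ times the maximal value.

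In this paper we find the exact minimum of both measures for all correlation inequalities with two binary measurements per party whose ratio $Q$ of quantum to local bound is at least 2. With the local bound scaled to 1, the answer at a Bell value $\beta\geq2$ is
\begin{equation*}
\min E_G=\frac{1-\sqrt{1-\beta^2/Q^2}}{2},
\end{equation*}
\begin{equation*}
\min E_R=1-h\Big(\frac{1+\beta/Q}{2}\Big),
\end{equation*}
where $h$ is the binary entropy in bits. For smaller $\beta$, each curve joins its tangent through the point $(1,0)$. The key observation is that, in a product state, the spectral distribution of the Bell operator is no more favorable than a mixture of two simple distributions. One of them is symmetric about zero, and the other is nonnegative with second moment at most 1.

As an application, we treat the MABK inequality for every $n\geq3$, where to our knowledge neither minimum was known. For this inequality we also determine how far the state must be from the $k$-separable states, which for $k=2$ quantifies genuine multipartite entanglement.

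\section{Correlation Bell inequalities with two settings}

Each of $n$ parties holds a system of finite but unknown dimension and chooses between two measurements with outcomes $\pm1$. The measurements of party $j$ need not be projective, so they are described by Hermitian operators $A_{j,0},A_{j,1}$ of norm at most 1. A correlation Bell inequality is specified by real coefficients $c_x$, and its Bell operator is
\begin{equation}\label{eq:bell}
M=\sum_{x\in\{0,1\}^n}c_x\bigotimes_{j=1}^nA_{j,x_j}.
\end{equation}
The Bell value of a state $\rho$ is $\beta=\Tr(\rho M)$. We scale the coefficients so that the largest value of a deterministic classical strategy is 1, and we write $Q$ for the supremum of $\beta$ over all states, measurements and dimensions. This class contains all the inequalities of Werner and Wolf~\cite{WW01} and of \.Zukowski and Brukner~\cite{ZB02}. Its best known member is the MABK inequality,
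\begin{equation}\label{eq:mabk}
M=2^{\frac{1-n}{2}}\,\mathrm{Re}\Big[e^{-\frac{i(n-1)\pi}{4}}\bigotimes_{j=1}^n(A_{j,0}+iA_{j,1})\Big],
\end{equation}
where $\mathrm{Re}\,Y=(Y+Y^\dagger)/2$. It has $Q=2^{(n-1)/2}$, so that $Q\geq2$ for all $n\geq3$.

For a bit string $z$, let $\bar z$ be its complement. We call an operator $K$ on $k$ qubits \emph{antidiagonal} if
\begin{equation*}
K=\sum_{z\in\{0,1\}^k}\mu_z\ket{z}\bra{\bar z},\qquad \mu_{\bar z}=\mu_z^*.
\end{equation*}
Its eigenvalues on the span of $\ket z$ and $\ket{\bar z}$ are $\pm\lambda_z$, where $\lambda_z=|\mu_z|$.

Suppose that each of $k$ local spaces is an orthogonal sum of two-dimensional subspaces. Choosing one subspace per party gives a \emph{block} of $k$ qubits. We call an operator \emph{$Q$-admissible} if, for such a decomposition, it is a direct sum of antidiagonal operators on the blocks, and in every block
\begin{equation}\label{eq:adm}
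\max_z\lambda_z\leq Q,\qquad 2^{-k}\sum_z\lambda_z^2\leq1.
\end{equation}
The following lemma collects known structure, namely the reduction to qubits~\cite{Masanes06} and the spectral form of the Bell operator~\cite{SG01,WW01}. All lemmas and theorems are proved in the appendix.

\begin{lemma}\label{lem:form}
For any measurements there are local isometries $V_j$ and observables $\tilde A_{j,x}$ with $V_j^\dagger\tilde A_{j,x}V_j=A_{j,x}$ whose Bell operator is $Q$-admissible. Moreover, there are qubit measurements whose Bell operator is antidiagonal and has $\lambda_z=Q$ for some $z$.
\end{lemma}

The isometries preserve the Bell value. They also map product vectors to product vectors, so they do not increase any of the measures considered below. When proving lower bounds, we may therefore assume that $M$ itself is $Q$-admissible.

\section{The minimal geometric measure of entanglement}

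The GME of a pure state is
\begin{equation*}
E_G(\ket\psi)=1-\max_{\phi}|\braket{\phi}{\psi}|^2,
\end{equation*}
where $\ket\phi$ ranges over the product unit vectors of the $n$ parties. For a mixed state, $E_G(\rho)$ is the smallest average of $E_G(\ket{\psi_i})$ over all pure-state decompositions of $\rho$~\cite{WG03}. When we consider $m$ copies $\rho^{\otimes m}$, the $m$ shares of each party count as one system. A product vector may thus be entangled between the copies.

Optimal bounds on a convex entanglement measure from the mean of a known observable are given by a Legendre transform~\cite{GRW07,EBA07}. Here the observable is unknown, so we need an estimate that holds for all admissible operators at once. We obtain it in three steps.

\textbf{Step 1 }We first bound functions of the Bell operator on product vectors. For a function $f$, write
\begin{equation*}
f_\pm(x)=\frac{f(x)\pm f(-x)}{2}.
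\end{equation*}

\begin{lemma}\label{lem:key}
Let $M$ be a $Q$-admissible operator of $k$ parties, and let $f$ be nonnegative, nondecreasing and convex on $[-Q,Q]$. Suppose that $f_+(Q)\leq\Lambda$ and that $2^{-k}\sum_zf(\lambda_z)\leq\Lambda$ in every block. Then for all $m\geq1$ and all product unit vectors $\ket\phi$ of the $k$ parties,
\begin{equation*}
\bra\phi f(M)^{\otimes m}\ket\phi\leq\Lambda^m.
\end{equation*}
\end{lemma}

The lemma rests on the fact that for a product vector $\ket\phi$ of $k$ qubits, the number $|\braket z\phi\braket{\bar z}\phi|$ does not depend on $z$. A product vector can favor the positive eigenvalue over the negative one only by spreading its weight evenly over all the $\lambda_z$, and then the second condition in Eq.~\eqref{eq:adm} applies. The extension to $m$ copies uses an idea of Zhu, Chen and Hayashi~\cite{ZCH10}, who proved that the maximal product overlap is multiplicative for states with nonnegative entries.

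\textbf{Step 2 }We next find $\Lambda$ for the function $f(x)=1/(\nu-x)$, for which $f_+(Q)=\nu/(\nu^2-Q^2)$.

\begin{lemma}\label{lem:res}
Let $Q\geq2$, and let $X$ be a random variable with values in $[0,Q]$ and $\E X^2\leq1$. Then for $Q<\nu\leq Q^2$,
\begin{equation*}
\E\,\frac{1}{\nu-X}\leq\frac{\nu}{\nu^2-Q^2}.
\end{equation*}
\end{lemma}

Taking $X=\lambda_z$ with $z$ uniformly distributed, we see that Lemma~\ref{lem:key} applies with $\Lambda=\nu/(\nu^2-Q^2)$.

\textbf{Step 3 }We finally convert this into a bound on the GME. For $\nu>Q$ the operator $T=(\nu-M)^{\otimes m}$ is positive definite. As in Alberti's characterization of the fidelity~\cite{Alberti83}, the Cauchy-Schwarz inequality gives
\begin{equation*}
|\braket\phi\psi|^2\leq\bra\phi T^{-1}\ket\phi\,\bra\psi T\ket\psi.
\end{equation*}
We maximize over product vectors $\ket\phi$ and average over an optimal decomposition of $\rho^{\otimes m}$. For any $\Lambda$ that satisfies the hypotheses of Lemma~\ref{lem:key} with $f(x)=1/(\nu-x)$, this yields
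\begin{equation}\label{eq:gdual}
1-E_G(\rho^{\otimes m})\leq\big[\Lambda\,(\nu-\beta)\big]^m.
\end{equation}
The best choice of $\nu$ turns out to give the exact answer. Let
\begin{equation*}
\gamma(v)=\frac{1-\sqrt{1-v^2}}{2},\qquad\beta_G=\frac{2Q^2}{Q^2+1},
\end{equation*}
and define
\begin{equation}\label{eq:g}
g_Q(\beta)=\begin{cases}\dfrac{\beta-1}{Q^2-1},&1\leq\beta\leq\beta_G,\\[3mm]
\gamma(\beta/Q),&\beta_G\leq\beta\leq Q.\end{cases}
\end{equation}

\begin{theorem}\label{thm:G}
Consider any inequality of the form~\eqref{eq:bell} with $Q\geq2$, and let $1\leq\beta\leq Q$. Over all states and measurements with Bell value $\beta$, in all finite dimensions,
\begin{equation*}
\min E_G(\rho)=g_Q(\beta).
\end{equation*}
More generally, $\min E_G(\rho^{\otimes m})=1-(1-g_Q(\beta))^m$ for every $m\geq1$.
\end{theorem}

For $\beta\geq\beta_G$ the minimum is attained on $n$ qubits by a dephased GHZ state,
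\begin{equation}\label{eq:rhov}
\rho_v=\frac{1+v}{2}\kb{\Phi_+}+\frac{1-v}{2}\kb{\Phi_-},
\end{equation}
where $v=\beta/Q$ and $\ket{\Phi_\pm}=(\ket0^{\otimes n}\pm\ket1^{\otimes n})/\sqrt2$ in suitable local bases. For $\beta<\beta_G$ it is attained on $n$ qutrits.

Since $\beta_G<2$, knowing that the systems are qubits cannot improve the bound at any $\beta\geq2$. Furthermore, under the measurements used here, $\rho_v$ produces the same joint distribution as a GHZ state mixed with white noise at visibility $v$. For these standard data and $\beta\geq2$, a method that uses the whole distribution cannot improve the bound either.

We now apply the theorem to the MABK inequality. For $n=3$ we have $Q=2$, and the minimum is $(\beta-1)/3$ up to $\beta=8/5$ and $\gamma(\beta/2)$ beyond. For $n=5$ we have $Q=4$, and it is $(\beta-1)/15$ up to $\beta=32/17$ and $\gamma(\beta/4)$ beyond. On their sample correlations, Lin and Wei obtained a positive bound only above $\beta=1.80$ for $n=3$ and above $\beta=3.60$ for $n=5$~\cite{LW20}. At both of these values Theorem~\ref{thm:G} gives $0.282$, more than half of the GME of a perfect GHZ state.

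\section{The minimal relative entropy of entanglement}

The REE and its regularization are
\begin{equation*}
E_R(\rho)=\min_\sigma S(\rho\Vert\sigma),\qquad E_R^\infty(\rho)=\lim_{m\to\infty}\frac{E_R(\rho^{\otimes m})}{m},
\end{equation*}
where $\sigma$ ranges over the fully separable states and $S$ is the relative entropy in bits~\cite{VPRK97,VP98}. Since $E_R^\infty\leq E_R$, a lower bound on the regularized measure is the stronger statement.

Step 1 applies here without change. In place of Step 3 we use the known inequality~\cite{Petz88}
\begin{equation}\label{eq:petz}
S(\rho\Vert\sigma)\ln2\geq\Tr(\rho H)-\ln\Tr(\sigma e^H),
\end{equation}
which holds for every Hermitian $H$. It follows by measuring $H$ and applying the Gibbs variational principle to the outcome distributions. We apply it to $m$ copies with $H=s\sum_{i=1}^mM_i$, where $s>0$ and $M_i$ is the Bell operator on copy $i$. Then $e^H=(e^{sM})^{\otimes m}$. For any $\Lambda$ that satisfies the hypotheses of Lemma~\ref{lem:key} with $f(x)=e^{sx}$, we get
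\begin{equation}\label{eq:rdual}
E_R(\rho^{\otimes m})\ln2\geq m\,(s\beta-\ln\Lambda).
\end{equation}

Let $s_Q$ be the positive solution of
\begin{equation*}
e^{s}=\cosh(sQ).
\end{equation*}
It exists and is unique, because $\ln\cosh(sQ)-s$ is strictly convex, vanishes at $s=0$ with slope $-1$, and tends to infinity. The counterpart of Step 2 is the following.

\begin{lemma}\label{lem:exp}
Under the assumptions of Lemma~\ref{lem:res}, $\E\,e^{sX}\leq\cosh(sQ)$ for all $s\geq s_Q$.
\end{lemma}

Let
\begin{equation*}
\eta(v)=1-h\Big(\frac{1+v}{2}\Big),\qquad\beta_R=Q\tanh(s_QQ),
\end{equation*}
and define
\begin{equation}\label{eq:r}
r_Q(\beta)=\begin{cases}\dfrac{s_Q(\beta-1)}{\ln2},&1\leq\beta\leq\beta_R,\\[3mm]
\eta(\beta/Q),&\beta_R\leq\beta\leq Q.\end{cases}
\end{equation}

\begin{theorem}\label{thm:R}
In the setting of Theorem~\ref{thm:G}, $\min E_R(\rho^{\otimes m})=m\,r_Q(\beta)$ for every $m\geq1$, and
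\begin{equation*}
\min E_R(\rho)=\min E_R^\infty(\rho)=r_Q(\beta).
\end{equation*}
\end{theorem}

We always have $1<\beta_R<2$, and for $\beta\geq\beta_R$ the minimizer is again the state~\eqref{eq:rhov}. The remarks on qubits and white noise after Theorem~\ref{thm:G} therefore hold for the REE as well. Equation~\eqref{eq:rdual} does not use the independence of the copies. Hence any state of $m$ registers whose Bell values average to $\beta$ has REE at least $m\,r_Q(\beta)$, however the registers are correlated.

For the MABK inequality, the thresholds reported by Lin and Wei for a positive REE are $1.88$ for $n=3$ and $3.80$ for $n=5$~\cite{LW20}. At these values Theorem~\ref{thm:R} gives $0.806$ and $0.831$.

Table~\ref{tab} compares our formulas with the two device-independent bounds mentioned in the introduction. In our normalization, Refs.~\cite{SZT+24,SZXY23} give $E_G\geq w^2$ and $E_R\geq2w^2/\ln2$ with $w=(\beta-1)/(2Q)$. Reference~\cite{SZXY23} also refines $w$ by replacing the local bound with a smaller separable bound. The refined $w$ is still at most $1/2$, so these estimates never exceed $0.25$ and $0.73$. Reference~\cite{KZ26} shows that local channels can extract a GHZ fidelity of $(1+t)/2$, where $t=(\sqrt2\beta/Q-1)/(\sqrt2-1)\geq0$. Since product states have GHZ fidelity at most $1/2$, this implies $E_G\geq\gamma(t)$ and $E_R\geq\eta(t)$.

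\begin{table}[htbp]
\caption{Lower bounds from the MABK value $\beta$ for $n=5$, where the local bound is 1 and $Q=4$. All entries are values of formulas given in the text.}\label{tab}
\begin{tabular}{llcccc}
\hline\hline
&$\beta$&2.0&3.0&3.6&3.8\\
\hline
GME&$w^2$~\cite{SZT+24,SZXY23}&0.016&0.063&0.106&0.123\\
&via Ref.~\cite{KZ26}&0&0.005&0.124&0.221\\
&Theorem~\ref{thm:G}&0.067&0.169&0.282&0.344\\
\hline
REE&$2w^2/\ln2$~\cite{SZT+24,SZXY23}&0.045&0.180&0.305&0.353\\
&via Ref.~\cite{KZ26}&0&0.016&0.341&0.579\\
&Theorem~\ref{thm:R}&0.189&0.456&0.714&0.831\\
\hline\hline
\end{tabular}
\end{table}

If $Q<2$, the Bell operator is still 2-admissible, so $g_2(\beta)$ and $r_2(\beta)$ remain valid lower bounds. Thus every violation of every inequality~\eqref{eq:bell} gives an explicit positive bound on both measures, although for $Q<2$ it need not be tight.

\section{Entanglement beyond $k$-separability}

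A state far from the fully separable ones may still be a product across some cut. To quantify entanglement that involves more of the parties, we call a vector \emph{$k$-product} if it is a product across some partition of the $n$ parties into $k$ nonempty groups. Mixtures of such vectors, possibly with different partitions, are \emph{$k$-separable}. Using these in the definitions above gives measures $E_G^{(k)}$ and $E_R^{(k)}$. The case $k=n$ has already been treated, and $k=2$ measures genuine multipartite entanglement.

The largest MABK value of a $k$-separable state is $L_k=2^{(n-k)/2}$ (see Refs.~\cite{WW00,NKI02} for bounds of this kind). Put $Q_k=2^{(k-1)/2}$, so that the quantum bound is $L_kQ_k$. For $k\geq3$ let $G_k=g_{Q_k}$ and $R_k=r_{Q_k}$. For $k=2$ let
\begin{equation*}
G_2(b)=\gamma\big(\sqrt{b^2-1}\big),\qquad R_2(b)=\eta\big(\sqrt{b^2-1}\big).
\end{equation*}

\begin{theorem}\label{thm:k}
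Let $2\leq k\leq n$, $1\leq b\leq Q_k$ and $m\geq1$. Over all states and measurements with MABK value $\beta=L_kb$, in all finite dimensions,
\begin{align*}
\min E_G^{(k)}(\rho^{\otimes m})&=1-(1-G_k(b))^m,\\
\min E_R^{(k)}(\rho^{\otimes m})&=m\,R_k(b).
\end{align*}
\end{theorem}

In other words, after the Bell value is divided by $L_k$, the $n$-partite problem has the same answer as the $k$-partite one. For $n=k=2$ and one copy we recover the CHSH curves known for two qubits~\cite{VW02,HBM13,BHLM13}. This case also shows that the assumption $Q\geq2$ cannot simply be dropped from Theorem~\ref{thm:G}. Indeed, $G_2$ has slope $1/2$ at $b=1$, whereas Eq.~\eqref{eq:g} with $Q=\sqrt2$ would give slope 1.

\section{Conclusion}

We have determined the least GME and the least REE, including its regularization, that are compatible with a given violation of any two-setting correlation inequality with $Q\geq2$. The formulas require no knowledge of the dimension and are positive for every violation. Because they are attained, no method based on the Bell value can improve them. For the MABK inequality the same is true of the measures defined by $k$-separability. Two cases remain open. We do not know the exact minima for general inequalities with $Q<2$. Our argument also relies on the antidiagonal form, so it does not cover inequalities with marginal terms or more settings, to which the methods of Refs.~\cite{LW20,SZXY23} can in principle be applied.

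\appendix

\section{The proofs for the Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
Double the space of each party, embed the original space as the first summand, and replace each observable $A$ by
\begin{equation*}
\begin{pmatrix}A&\sqrt{1-A^2}\\ \sqrt{1-A^2}&-A\end{pmatrix}.
\end{equation*}
The new observables square to the identity and compress to the old ones. By Jordan's lemma, two such observables decompose the space into mutually orthogonal common irreducible subspaces of dimension one or two. On a two-dimensional one, both observables are traceless, and we choose a basis in which both Bloch vectors are equatorial. On a one-dimensional one they are signs $a_0,a_1$, and we embed it as the $+1$ eigenvector of $\sigma_x$ in a qubit with observables $a_0\sigma_x,a_1\sigma_x$. Every local subspace is now a qubit on which
\begin{equation}\label{eq:equator}
A_{j,x}=e^{i\theta_{j,x}}\ket0\bra1+e^{-i\theta_{j,x}}\ket1\bra0.
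\end{equation}
The Bell operator $K$ on each block is therefore antidiagonal. Each $\lambda_z$ is the Bell value of an eigenvector, so $\lambda_z\leq Q$.

For the second condition in Eq.~\eqref{eq:adm}, put $P_{j,y}=(A_{j,0}+(-1)^yA_{j,1})/2$. Then
\begin{equation*}
K=\sum_{y\in\{0,1\}^n}d_y\bigotimes_jP_{j,y_j},\qquad d_y=\sum_x(-1)^{x\cdot y}c_x.
\end{equation*}
Both $d_y$ and $-d_y$ are values of deterministic strategies, so $|d_y|\leq1$. Also $\Tr(P_{j,0}P_{j,1})=0$ and $\Tr P_{j,0}^2+\Tr P_{j,1}^2=2$. Hence
\begin{equation*}
\sum_z\lambda_z^2=\Tr K^2=\sum_yd_y^2\prod_j\Tr P_{j,y_j}^2\leq2^n.
\end{equation*}
Finally, every Bell value is at most the largest $\lambda_z$ of some block. Thus $Q$ is the supremum of $\max_z\lambda_z$ over the angles in Eq.~\eqref{eq:equator}, and this supremum is attained by compactness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use induction on $m$. Let $F=f(M)^{\otimes(m-1)}$, with $F=1$ for $m=1$. This operator is positive semidefinite, and by the induction hypothesis its mean in any product unit vector is at most $\Lambda^{m-1}$. By the Cauchy-Schwarz inequality,
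\begin{equation}\label{eq:off}
|\bra\chi F\ket{\chi'}|\leq\Lambda^{m-1}
\end{equation}
for all product unit vectors $\ket\chi,\ket{\chi'}$.

Write $\ket\phi=\bigotimes_j\ket{\phi_j}$, and expand each factor in the basis of the first copy,
\begin{equation*}
\ket{\phi_j}=\sum_{\alpha_j,z_j}u_{j,\alpha_j,z_j}\ket{\alpha_j,z_j}\otimes\ket{\chi_{j,\alpha_j,z_j}}.
\end{equation*}
Here $\alpha_j$ labels the two-dimensional subspaces, $z_j\in\{0,1\}$, the coefficients $u$ are nonnegative, and the $\ket\chi$ are unit vectors of the remaining copies.

The operator $f(M)$ does not connect different blocks. Fix a block $\alpha=(\alpha_1,\dots,\alpha_k)$, and put $u_z=\prod_ju_{j,\alpha_j,z_j}$ and $w_\alpha=\sum_zu_z^2$. In this block, $f(M)$ has diagonal entries $f_+(\lambda_z)$, antidiagonal entries of modulus $f_-(\lambda_z)\geq0$, and no others. By Eq.~\eqref{eq:off}, the block contributes at most $\Lambda^{m-1}B_\alpha$ to $\bra\phi f(M)\otimes F\ket\phi$, where
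\begin{equation*}
B_\alpha=\sum_z\big[u_z^2f_+(\lambda_z)+u_zu_{\bar z}f_-(\lambda_z)\big].
\end{equation*}
The product $u_zu_{\bar z}=\prod_ju_{j,\alpha_j,0}\,u_{j,\alpha_j,1}$ is independent of $z$, and we denote it by $2^{-k}\tau$. Using $\lambda_z=\lambda_{\bar z}$ and $f=f_++f_-$, we find
\begin{equation*}
B_\alpha=\sum_z\frac{(u_z-u_{\bar z})^2}{2}f_+(\lambda_z)+\frac{\tau}{2^k}\sum_zf(\lambda_z).
\end{equation*}
The nonnegative weights in the first sum add up to $w_\alpha-\tau$. Since $f_+$ is even and convex, $f_+(\lambda_z)\leq f_+(Q)\leq\Lambda$. Therefore
\begin{equation*}
B_\alpha\leq(w_\alpha-\tau)\Lambda+\tau\Lambda=w_\alpha\Lambda.
\end{equation*}
Summing over the blocks and using $\sum_\alpha w_\alpha=1$ completes the induction.
\end{proof}

The next two proofs use the following \emph{chord argument}. Let $f$ be increasing on $[-Q,Q]$ with $\E f(X)\leq f_+(Q)$, and let $\varphi$ be increasing and convex on $[f(-Q),f(Q)]$. Then $\varphi$ lies below its chord $\ell$ over this interval, and $\ell$ is affine and increasing. Hence
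\begin{equation}\label{eq:chord}
\E\,\varphi(f(X))\leq\ell(f_+(Q))=(\varphi\circ f)_+(Q).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
Put $N=Q^2$. A direct calculation gives
\begin{align*}
\frac{1}{N-x}={}&\frac{1}{N-1}+\frac{x^2-1}{2(N-1)^2}\\
&-\frac{(x-1)^2(N-2-x)}{2(N-1)^2(N-x)}.
\end{align*}
Since $Q\geq2$, we have $N-2\geq Q$, so the last fraction is nonnegative on $[0,Q]$. Taking means and using $\E X^2\leq1$,
\begin{equation*}
\E\,\frac1{N-X}\leq\frac{1}{N-1}=\frac{N}{N^2-Q^2}.
\end{equation*}
This is the claim for $\nu=Q^2$. For $Q<\nu<Q^2$, apply Eq.~\eqref{eq:chord} with $f(x)=1/(N-x)$ and $\varphi(y)=y/(1-(N-\nu)y)$. The denominator of $\varphi$ is positive for $y\leq1/(N-Q)$, so $\varphi$ is increasing and convex there, and $\varphi(f(x))=1/(\nu-x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
First let $s=s_Q$ and $u=sQ$, so that $s=\ln\cosh u$. By the Cauchy-Schwarz inequality,
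\begin{equation*}
s^2=\Big(\int_0^u\tanh y\,dy\Big)^2\leq u\,(u-\tanh u).
\end{equation*}
Thus $\tanh u\leq s(Q^2-1)/Q\leq s(Q^2-1)/2$, and
\begin{equation}\label{eq:end}
e^{s(Q-1)}=\frac{e^u}{\cosh u}=1+\tanh u\leq1+\frac{s(Q^2-1)}{2}.
\end{equation}
By Taylor's formula,
\begin{align*}
&1+\frac{s(x^2-1)}{2}-e^{s(x-1)}\\
&\qquad=(x-1)^2\Big[\frac s2-s^2\int_0^1(1-y)e^{ys(x-1)}dy\Big].
\end{align*}
The bracket is decreasing in $x$, and by Eq.~\eqref{eq:end} it is nonnegative at $x=Q$. So $e^{s(x-1)}\leq1+s(x^2-1)/2$ on $[0,Q]$. Taking means gives $\E e^{sX}\leq e^s=\cosh(sQ)$. For $s>s_Q$, apply Eq.~\eqref{eq:chord} with $f(x)=e^{s_Qx}$ and $\varphi(y)=y^{s/s_Q}$.
\end{proof}

\section{The proofs for Theorems~\ref{thm:G} and~\ref{thm:R}}\label{app:main}

\emph{Lower bound for the GME.} By Lemma~\ref{lem:res} and Eq.~\eqref{eq:gdual}, for $Q<\nu\leq Q^2$,
\begin{equation*}
1-E_G(\rho^{\otimes m})\leq\Big[\frac{\nu(\nu-\beta)}{\nu^2-Q^2}\Big]^m.
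\end{equation*}
For $\nu=Q^2$ the bracket is $1-(\beta-1)/(Q^2-1)$, which settles the case $\beta\leq\beta_G$. For $\beta_G\leq\beta<Q$, write $\beta=Q\sin2\theta$ with $0<\theta<\pi/4$. The condition $\beta\geq\beta_G$ means $\tan\theta\geq1/Q$, so $\nu=Q\cot\theta$ lies in $(Q,Q^2]$. With this choice the bracket equals $\cos^2\theta=1-\gamma(\beta/Q)$. For $\beta=Q$, let $\nu$ decrease to $Q$, and the bracket tends to $1/2$. At $\beta_G$ the two expressions in Eq.~\eqref{eq:g} agree, both being $1/(Q^2+1)$.

\emph{Lower bound for the REE.} By Lemma~\ref{lem:exp} and Eq.~\eqref{eq:rdual}, for $s\geq s_Q$,
\begin{equation*}
\frac{\ln2}{m}E_R(\rho^{\otimes m})\geq s\beta-\ln\cosh(sQ).
\end{equation*}
For $s=s_Q$ the right side is $s_Q(\beta-1)$. For $\beta_R\leq\beta<Q$, choose $s$ with $\tanh(sQ)=\beta/Q$. Then $s\geq s_Q$, and the identity
\begin{equation*}
u\tanh u-\ln\cosh u=\eta(\tanh u)\ln2
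\end{equation*}
shows that the right side is $\eta(\beta/Q)\ln2$. For $\beta=Q$, let $s\to\infty$. The same identity shows that the two expressions in Eq.~\eqref{eq:r} agree at $\beta_R$.

To locate $\beta_R$, put $u=s_QQ$, so that $\beta_R=u\tanh u/\ln\cosh u$. As $\tanh$ is strictly increasing and strictly concave on $[0,u]$, its integral $\ln\cosh u$ lies strictly between $\frac12u\tanh u$ and $u\tanh u$. Hence $1<\beta_R<2$.

\emph{Attainment.} Let $\ket{\xi_0},\ket{\xi_1}$ be any two orthonormal product vectors. Put $\ket{\Phi_\pm}=(\ket{\xi_0}\pm\ket{\xi_1})/\sqrt2$ and define $\rho_v$ by Eq.~\eqref{eq:rhov} for $0\leq v\leq1$. If $v=\sin2\theta$ with $0\leq\theta\leq\pi/4$, then $\rho_v$ is the equal mixture of
\begin{equation*}
\cos\theta\ket{\xi_0}+\sin\theta\ket{\xi_1}\quad\text{and}\quad\sin\theta\ket{\xi_0}+\cos\theta\ket{\xi_1}.
\end{equation*}
Each of these has squared overlap $\cos^2\theta$ with a product vector. Moreover, $\rho_0$ is the equal mixture of $\ket{\xi_0}$ and $\ket{\xi_1}$, so it is separable. Thus
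\begin{equation}\label{eq:upper}
E_G(\rho_v)\leq\gamma(v),\qquad E_R(\rho_v)\leq S(\rho_v\Vert\rho_0)=\eta(v).
\end{equation}

Take the qubit measurements and the string $z$ from the second part of Lemma~\ref{lem:form}. Choose $\ket{\xi_0}=\ket z$ and $\ket{\xi_1}=(\mu_z^*/Q)\ket{\bar z}$. Then $M\ket{\Phi_\pm}=\pm Q\ket{\Phi_\pm}$, so $\rho_v$ has Bell value $vQ$. By Eq.~\eqref{eq:upper}, it attains the curved parts of $g_Q$ and $r_Q$.

For the linear parts, add to each qubit a third level $\ket2$, on which the party answers according to an optimal deterministic strategy. Mixtures with such a local flag are also used in self-testing~\cite{Kaniewski16}. Let $\beta_*$ be $\beta_G$ or $\beta_R$, according to the measure, and let $q=(\beta-1)/(\beta_*-1)$. The state
\begin{equation}\label{eq:flag}
q\,\rho_{\beta_*/Q}+(1-q)\kb2^{\otimes n}
\end{equation}
has Bell value $\beta$. By convexity of the measures, its GME is at most $q\,g_Q(\beta_G)=g_Q(\beta)$ in the first case, and its REE is at most $q\,r_Q(\beta_R)=r_Q(\beta)$ in the second.

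Taking tensor powers of the decompositions, product vectors and separable states just used gives
\begin{align*}
1-E_G(\rho^{\otimes m})&\geq(1-g_Q(\beta))^m,\\
E_R(\rho^{\otimes m})&\leq m\,r_Q(\beta)
\end{align*}
for the respective states. The same state works for all $m$, so the claim on $E_R^\infty$ follows as well. \qed

\section{The proof for Theorem~\ref{thm:k}}

\emph{Admissibility for every partition.} By the proof of Lemma~\ref{lem:form}, we may assume that the observables are direct sums of qubit observables of the form~\eqref{eq:equator}. Fix one qubit for each party, and define $\zeta_{j,0},\zeta_{j,1}$ by
\begin{equation*}
A_{j,0}+iA_{j,1}=2\zeta_{j,0}\ket0\bra1+2\zeta_{j,1}\ket1\bra0.
\end{equation*}
With $\Delta_j=\theta_{j,1}-\theta_{j,0}$ and $t_{j,y}=|\zeta_{j,y}|^2$, we have
\begin{equation*}
t_{j,y}=\frac{1-(-1)^y\sin\Delta_j}{2},\qquad\zeta_{j,0}\zeta_{j,1}=\frac i2\cos\Delta_j.
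\end{equation*}
Put $\zeta_z=\prod_j\zeta_{j,z_j}$, $t_z=\prod_jt_{j,z_j}$ and $\omega=e^{-i(n-1)\pi/4}$. Equation~\eqref{eq:mabk} gives
\begin{equation*}
\mu_z=2^{(n-1)/2}\big(\omega\zeta_z+\omega^*\zeta_{\bar z}^*\big).
\end{equation*}
The number $\omega^2\zeta_z\zeta_{\bar z}$ is a real multiple of $(-i)^{n-1}i^n=i$. The cross term in $|\mu_z|^2$ therefore vanishes, and we obtain the known spectrum~\cite{SG01}
\begin{equation}\label{eq:spec}
\lambda_z^2=2^{n-1}(t_z+t_{\bar z}).
\end{equation}

Now fix a partition of the parties into $k$ groups. For a group $S$ and a string $y$ on $S$, put $t_y=\prod_{j\in S}t_{j,y_j}$. These numbers form a probability distribution, so $t_y+t_{\bar y}\leq1$. The space of $S$ is the orthogonal sum, over all choices of qubits and all pairs $\{y,\bar y\}$, of the planes spanned by $\ket y$ and $\ket{\bar y}$.

Choose one plane, with strings $y_S,\bar y_S$, for each group. The operator $M$ preserves the resulting block of $k$ effective qubits and is antidiagonal on it. By Eq.~\eqref{eq:spec}, the mean of $\lambda_z^2$ over the $2^k$ strings of this block is
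\begin{equation*}
2^{n-k}\prod_S(t_{y_S}+t_{\bar y_S})\leq L_k^2,
\end{equation*}
and each $\lambda_z$ is at most $2^{(n-1)/2}=L_kQ_k$. So $M/L_k$ is $Q_k$-admissible for every partition into $k$ groups.

Below we use values of $\Lambda$ that do not depend on the partition. Lemma~\ref{lem:key} then holds for all $k$-product vectors, and hence on average for all $k$-separable states. Consequently Eqs.~\eqref{eq:gdual} and~\eqref{eq:rdual} hold for $E_G^{(k)}$ and $E_R^{(k)}$, with $M/L_k$ and $b$ in place of $M$ and $\beta$.

\emph{The case $k\geq3$.} Here $Q_k\geq2$, and the lower bounds follow exactly as in Appendix~\ref{app:main}. The curved parts are attained by $\rho_v$ with $v=b/Q_k$, because fully product vectors are $k$-product.

For the linear parts, let the first $k-1$ parties always output $+1$. Equation~\eqref{eq:mabk} then reduces to the MABK operator of the other $n-k+1$ parties, who reach the value $L_k$ with a GHZ state. We place this $k$-product state on additional local levels, and use it in Eq.~\eqref{eq:flag} instead of $\ket2^{\otimes n}$, with $b$ and $Q_k$ in place of $\beta$ and $Q$. All the $k$-product vectors in this construction are products across one fixed partition. Their tensor products are thus $k$-product, and the upper bounds extend to $m$ copies.

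\emph{Lower bounds for $k=2$.} In each block of $M/L_2$, the four numbers $\lambda_z$ consist of two pairs $a,a$ and $a',a'$ with $a^2+a'^2\leq2$. We take
\begin{equation*}
\Lambda=\max\Big\{\frac{f(a)+f(a')}{2}:\ a,a'\geq0,\ a^2+a'^2\leq2\Big\}.
\end{equation*}
This is allowed in Lemma~\ref{lem:key}, since $f_+(\sqrt2)\leq[f(\sqrt2)+f(0)]/2\leq\Lambda$. For $p\in[0,1]$, put $b_p=\sqrt{1+(2p-1)^2}\in[1,\sqrt2]$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:bp}
pa+(1-p)a'\leq b_p.
\end{equation}
The functions $\gamma(v)$ and $\eta(v)$ are power series in $v^2$ with nonnegative coefficients and a positive coefficient of $v^2$. Hence $G_2$ and $R_2$ are convex and have positive derivatives on $[1,\sqrt2)$. Assume first that $b<\sqrt2$.

For the GME, take $\nu=b+(1-G_2(b))/G_2'(b)$. By convexity,
\begin{equation}\label{eq:tan}
1-G_2(b')\leq G_2'(b)\,(\nu-b'),\qquad1\leq b'\leq\sqrt2.
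\end{equation}
At $b'=\sqrt2$ the left side is $1/2$, so $\nu>\sqrt2$. Let $f(x)=1/(\nu-x)$ and $p=f(a)^2/(f(a)^2+f(a')^2)$. Then
\begin{align*}
\frac{f(a)+f(a')}{2}&=\frac{(\sqrt p+\sqrt{1-p})^2/2}{\nu-pa-(1-p)a'}\\
&\leq\frac{1-G_2(b_p)}{\nu-b_p}\leq G_2'(b),
\end{align*}
by Eqs.~\eqref{eq:bp} and~\eqref{eq:tan}. Thus $\Lambda(\nu-b)\leq1-G_2(b)$, and Eq.~\eqref{eq:gdual} gives the bound.

For the REE, take $s=R_2'(b)\ln2$ and $p=e^{sa}/(e^{sa}+e^{sa'})$. Then
\begin{align*}
\ln\frac{e^{sa}+e^{sa'}}{2}&=s\big[pa+(1-p)a'\big]-R_2(b_p)\ln2\\
&\leq sb_p-R_2(b_p)\ln2\\
&\leq sb-R_2(b)\ln2,
\end{align*}
by Eq.~\eqref{eq:bp} and convexity. Thus $sb-\ln\Lambda\geq R_2(b)\ln2$, and Eq.~\eqref{eq:rdual} gives the bound.

For fixed $\nu$ and $s$, both bounds only improve when the Bell value increases. The case $b=\sqrt2$ therefore follows by choosing the parameters for smaller $b$ and taking the limit.

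\emph{Attainment for $k=2$.} Let $v=\sqrt{b^2-1}$ and $p=(1+v)/2$. Choose qubit measurements with $t_{j,0}=1$ for $j\geq2$ and $t_{1,0}=t=p^2/(p^2+(1-p)^2)$. Write $\ket{\tilde0},\ket{\tilde1}$ for the all-zero and all-one states of parties $2,\dots,n$. By Eq.~\eqref{eq:spec}, after a suitable choice of the phases of $\ket1$ and $\ket{\tilde1}$, the vectors
\begin{equation*}
\ket{\Phi_+}=\frac{\ket{0\tilde0}+\ket{1\tilde1}}{\sqrt2},\qquad\ket{\Phi_-}=\frac{\ket{1\tilde0}+\ket{0\tilde1}}{\sqrt2}
\end{equation*}
are eigenvectors of $M$ with eigenvalues $L_2\sqrt{2t}$ and $L_2\sqrt{2(1-t)}$. The corresponding state~\eqref{eq:rhov} has MABK value
\begin{equation*}
L_2\sqrt{2p^2+2(1-p)^2}=L_2b.
\end{equation*}
The vectors
\begin{equation*}
\frac{\ket{\Phi_+}\pm\ket{\Phi_-}}{\sqrt2}=\frac{(\ket0\pm\ket1)\otimes(\ket{\tilde0}\pm\ket{\tilde1})}{2}
\end{equation*}
are products across the cut between party 1 and the rest. So Eq.~\eqref{eq:upper} holds for $E_G^{(2)}$ and $E_R^{(2)}$, and it extends to $m$ copies because the cut is fixed. This matches the lower bounds. \qed

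\begin{thebibliography}{99}
\bibitem{Horodecki09} R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Rev. Mod. Phys. \textbf{81}, 865 (2009).
\bibitem{GT09} O. G\"uhne and G. T\'oth, Phys. Rep. \textbf{474}, 1 (2009).
\bibitem{VW02} F. Verstraete and M. M. Wolf, Phys. Rev. Lett. \textbf{89}, 170401 (2002).
\bibitem{HBM13} B. Horst, K. Bartkiewicz, and A. Miranowicz, arXiv:1301.2969.
\bibitem{BHLM13} K. Bartkiewicz, B. Horst, K. Lemr, and A. Miranowicz, Phys. Rev. A \textbf{88}, 052105 (2013).
\bibitem{ZZM24} Y. Zhu, X. Zhang, and X. Ma, \emph{Interplay among entanglement, measurement incompatibility, and nonlocality}, Quantum Sci. Technol. \textbf{9}, 045008 (2024).
\bibitem{MBL+13} T. Moroder, J.-D. Bancal, Y.-C. Liang, M. Hofmann, and O. G\"uhne, Phys. Rev. Lett. \textbf{111}, 030501 (2013).
\bibitem{BL01} H. Barnum and N. Linden, J. Phys. A \textbf{34}, 6787 (2001).
\bibitem{WG03} T.-C. Wei and P. M. Goldbart, Phys. Rev. A \textbf{68}, 042307 (2003).
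\bibitem{VPRK97} V. Vedral, M. B. Plenio, M. A. Rippin, and P. L. Knight, Phys. Rev. Lett. \textbf{78}, 2275 (1997).
\bibitem{VP98} V. Vedral and M. B. Plenio, Phys. Rev. A \textbf{57}, 1619 (1998).
\bibitem{LW20} L. Lin and Z. Wei, \emph{Quantifying multipartite quantum entanglement in a semi-device-independent manner}, arXiv:2008.12064.
\bibitem{Mermin90} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 1838 (1990).
\bibitem{Ardehali92} M. Ardehali, Phys. Rev. A \textbf{46}, 5375 (1992).
\bibitem{BK93} A. V. Belinskii and D. N. Klyshko, Phys. Usp. \textbf{36}, 653 (1993).
\bibitem{SZT+24} L.-L. Sun, X. Zhou, A. Tavakoli, Z.-P. Xu, and S. Yu, Phys. Rev. Lett. \textbf{132}, 110204 (2024).
\bibitem{SZXY23} L.-L. Sun, X. Zhou, Z.-P. Xu, and S. Yu, \emph{Lower-bounding entanglement in a general Bell scenario}, arXiv:2312.02588.
\bibitem{Kaniewski16} J. Kaniewski, Phys. Rev. Lett. \textbf{117}, 070402 (2016).
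\bibitem{CZSZ26} S. Cao, X. Zhang, F. Shi, and Q. Zhao, \emph{Size-independent robustness in multipartite Bell self-testing}, arXiv:2608.30851.
\bibitem{KZ26} A. Kreindel and A. L. Zabokritskiy (Yohananov), \emph{Optimal GHZ extraction from MABK violations}, arXiv:2610.08516.
\bibitem{WW01} R. F. Werner and M. M. Wolf, Phys. Rev. A \textbf{64}, 032112 (2001).
\bibitem{ZB02} M. \.Zukowski and \v{C}. Brukner, Phys. Rev. Lett. \textbf{88}, 210401 (2002).
\bibitem{Masanes06} Ll. Masanes, Phys. Rev. Lett. \textbf{97}, 050503 (2006).
\bibitem{SG01} V. Scarani and N. Gisin, J. Phys. A \textbf{34}, 6043 (2001).
\bibitem{GRW07} O. G\"uhne, M. Reimpell, and R. F. Werner, Phys. Rev. Lett. \textbf{98}, 110502 (2007).
\bibitem{EBA07} J. Eisert, F. G. S. L. Brand\~ao, and K. M. R. Audenaert, New J. Phys. \textbf{9}, 46 (2007).
\bibitem{ZCH10} H. Zhu, L. Chen, and M. Hayashi, New J. Phys. \textbf{12}, 083002 (2010).
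\bibitem{Alberti83} P. M. Alberti, Lett. Math. Phys. \textbf{7}, 25 (1983).
\bibitem{Petz88} D. Petz, Commun. Math. Phys. \textbf{114}, 345 (1988).
\bibitem{WW00} R. F. Werner and M. M. Wolf, Phys. Rev. A \textbf{61}, 062102 (2000).
\bibitem{NKI02} K. Nagata, M. Koashi, and N. Imoto, Phys. Rev. Lett. \textbf{89}, 260401 (2002).
\end{thebibliography}

\end{document}
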